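\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{criterion}{Criterion}
\newtheorem*{fact*}{Fact}
\newtheorem*{observation*}{Observation}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{relations*}{Relations}
\theoremstyle{remark}
\newtheorem{step}{Claim}[subsection]
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{remark*}{Remark}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

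\title{Symmetric Powers of Nat SL(2,K): Every Length, Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}
\em Ex ungue leonem.
\end{flushright}
\bigskip

\begin{quote}
\textbf{Abstract.} Deloro recognised the symmetric powers of $\Nat\SL_2(\K)$ among abstract modules, either in length at most $5$ or over fields with many radicals. We show that the bound $5$ is sharp over $\Z$ and disappears once a prime is inverted. We extend the linear structure from the prime field for all fields and all simple symmetric powers, with exactly one exception, over $\F_9$. For infinite $\K$, any linear relation among the operators of the group forces finite length, and we determine the simple modules of finite length.
\end{quote}
\bigskip

This article is about modules for the abstract group $G=\SL_2(\K)$. They are given with no $\K$-linear structure and no finiteness of dimension, and the problem is to recognise among them the spaces $\Sym^k\Nat G$ of binary forms of degree $k$. Let $U$ be the upper unitriangular subgroup, $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $I$ the augmentation ideal of $U$. Throughout, the \emph{length} of a module $V$ is the least $n$ with $I^nV=0$.

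Smith \cite{Smith} and Timmesfeld \cite{Timmesfeld} proved that a simple module of length $2$ is the natural one. Deloro went further in two steps, first over the integers and then from the prime field $\K_1$ up to $\K$. Write $G_1=\SL_2(\K_1)$.

\begin{fact*}[{\cite[Theorems 1 and 2]{Deloro}}]\
\begin{enumerate}
\item[(a)] A $\Q[\SL_2(\Z)]$-module with $(u-1)^5=0$ has a finite series whose factors are direct sums of copies of $\Sym^k\Q^2$, $k\leq4$.
\item[(b)] Let $n\geq2$ and let $\K$ be $2(n-1)!!$-radically closed, of characteristic $0$ or $\geq 2n+1$. A $G$-module which over $G_1$ is a direct sum of copies of $\Sym^{n-1}\Nat G_1$ is a direct sum of copies of $\Sym^{n-1}\Nat G$.
\end{enumerate}
\end{fact*}

He asked what becomes of (a) in length $6$, and over $\SL_2(\Q)$ in arbitrary length. Our first result answers both questions.

\begin{theorem}\label{t:Q}
Let $R$ be a subring of $\Q$.
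\begin{enumerate}
\item[(i)] If $R\neq\Z$, then for every $n$, every $\Q[\SL_2(R)]$-module with $(u-1)^n=0$ is a direct sum of modules $\Sym^k\Q^2$ with $k<n$.
\item[(ii)] If $R=\Z$, then for every $n\geq6$ there are infinitely many non-isomorphic simple $\Q[\SL_2(R)]$-modules of length $n$.
\end{enumerate}
\end{theorem}

The proof is in \S\ref{S:skeleton}. In \S\ref{S:flesh} we remove the radicals from (b), and cover the whole range in which $\Sym^{n-1}\Nat G_1$ is simple.

\begin{theorem}\label{t:iso}
Let $\K$ be any field and $n\geq2$, with $n\leq p$ if $\K$ has characteristic $p>0$. Let $V$ be a $G$-module which over $G_1$ is a direct sum of copies of $\Sym^{n-1}\Nat G_1$. Unless $\K=\F_9$ and $n=2$, there is a $\K$-vector space structure on $V$ making it a direct sum of copies of $\Sym^{n-1}\Nat G$. For $\K=\F_9$ and $n=2$ the conclusion can fail.
\end{theorem}

The hypotheses of both theorems are identities in the group ring. In \S\ref{S:animal} we find that over an infinite field any identity will do, and that for simple modules nothing need be known about the prime field.

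\begin{theorem}\label{t:relation}
Let $\K$ be an infinite field, $F$ any field, and $V$ an $F[G]$-module. Then $V$ has finite length if and only if some elements of $G$, pairwise distinct modulo the centre, are $F$-linearly dependent in $\End V$.
\end{theorem}

\begin{theorem}\label{t:simple}
Let $\K$ be an infinite field and $V$ a simple $\Z[G]$-module of finite length $n$. Then $V$ is an $L[G]$-module for some field $L$, and for some field extension $\Omega$ of $L$,
\[\Omega\otimes_LV\simeq{}^{\psi_1}\!\Sym^{m_1}\Omega^2\otimes\dots\otimes{}^{\psi_r}\!\Sym^{m_r}\Omega^2.\]
Here the $\psi_j:\K\to\Omega$ are distinct field embeddings, the $m_j\geq1$ have sum $n-1$, and $m_j<p$ if $\K$ has characteristic $p>0$.
\end{theorem}

For instance, a $\Q[\SL_2(\Q)]$-module satisfying any relation as in Theorem \ref{t:relation} is a direct sum of symmetric powers. A final corollary extends the Smith--Timmesfeld theorem to every length.

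Here is how this compares with other work. In finite dimension, Theorem \ref{t:simple} belongs to Steinberg \cite{Steinberg} and Borel--Tits \cite{BT}; the point here is that finite dimension is a conclusion. Djament, Touz\'e and Vespa \cite{DTV} treat finite-dimensional polynomial representations over commutative rings, and we borrow their idea of factoring a multiplicative polynomial map into ring morphisms. Length $3$ is studied, for general rank one groups, by Gr\"uninger \cite{Gruninger}. For finite fields of characteristic $2$, the case $n=2$ of Theorem \ref{t:iso} is a theorem of Higman \cite{Higman}. A higher rank relative of Theorem \ref{t:Q}(i), for $\mathrm{Sp}_{2g}(\Z)$ with $g\geq2$, is due to Gaifullin \cite{Gaifullin}. Theorem \ref{t:Q}(ii) is a standard dimension count, in keeping with \cite{TW} and \cite{EOR}. Finally, Theorem \ref{t:relation} is a statement on ideals of group algebras. These were studied for locally finite $\K$ by Hartley and Zalesski\u{\i} \cite{HZ}, and dilation-invariant ideals of $F[\K_+]$ by Brookes--Evans \cite{BE} and Passman--Zalesski\u{\i} \cite{PZ}. None of these results is used below.

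\section{The Rational Skeleton}\label{S:skeleton}

\subsection{Notations and Relations}

\begin{notation*}
Over a commutative ring, with $\lambda$ invertible where needed, let
\[u_\lambda=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\quad
u^-_\lambda=\begin{pmatrix}1&0\\\lambda&1\end{pmatrix},\quad
t_\lambda=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\]
and $w_\lambda=t_\lambda w$. The $u^-_\lambda$ form a subgroup $U^-$ and the $t_\lambda$ a subgroup $T$. The standard basis of $\Nat$ is $X,Y$, so that $u_\lambda Y=\lambda X+Y$. Elements of group rings keep their names in $\End V$.
\end{notation*}

\begin{relations*}
$t_\mu u_\lambda t_\mu^{-1}=u_{\mu^2\lambda}$, \ $u^-_\lambda=wu_{-\lambda}w^{-1}$, \ $t_\mu w_\lambda t_\mu=w_\lambda$, and the Steinberg relation $w_\lambda=u_\lambda u^-_{-1/\lambda}u_\lambda$.
\end{relations*}

\subsection{One Denominator Is Enough}

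\begin{proof}[Proof of Theorem \ref{t:Q}(i)]
Let $x=\log u$ and $y=-wxw^{-1}$ in $\End V$. If $\lambda=a/b\in R$ is in lowest terms, then $b\in R^\times$. So $u_\lambda=(t_b^{-1}ut_b)^{ab}$ is unipotent on $V$, and $b\log u_\lambda=\log u^a=ax$. Hence $u_\lambda=e^{\lambda x}$ and $u^-_\lambda=e^{\lambda y}$.

Consider the Laurent polynomial
\[P(\lambda)=e^{\lambda x}e^{-y/\lambda}e^{\lambda x}w^{-1}=\sum_j\lambda^jE_j,\qquad E_j\in\End V.\]
By the Steinberg relation, $P(\lambda)=t_\lambda$ for $\lambda\in R^\times$. As $R^\times$ is infinite, the identities
\[P(\lambda\mu)=P(\lambda)P(\mu),\qquad P(\lambda)x=\lambda^2xP(\lambda),\qquad P(\lambda)y=\lambda^{-2}yP(\lambda)\]
hold formally. By the first, the $E_j$ are orthogonal idempotents, with sum $P(1)=1$. Put $h=P'(1)=\sum jE_j$. Differentiating the other two gives $[h,x]=2x$ and $[h,y]=-2y$. Differentiating the definition of $P$ gives
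\[h=x+e^xye^{-x}-y=x+[x,y]+\sum_{k\geq2}\frac{(\ad x)^ky}{k!}.\]
Now $\ad h$ multiplies $x$ by $2$ and $(\ad x)^ky$ by $2k-2$. Comparing components of eigenvalue $0$, we get $h=[x,y]$.

So $V$ is an $\mathfrak{sl}_2(\Q)$-module on which $x,y,h$ are algebraic operators. By the Poincar\'e--Birkhoff--Witt theorem they generate a finite-dimensional algebra. By Weyl's theorem $V$ is a direct sum of modules $\Sym^k\Q^2$, and $k<n$ since $x^n=0$. The $u_\lambda$ and $u^-_\lambda$ act on these in the usual way, and they generate $\SL_2(R)$ because $R$ is Euclidean.
\end{proof}

\subsection{Length Six and Beyond}

\begin{proof}[Proof of Theorem \ref{t:Q}(ii)]
With $z=uw$, the group $\Gamma=\SL_2(\Z)$ has presentation $\langle w,z\mid w^4=z^3=[w^2,z]=1\rangle$. Let $\rho$ be its representation on $\Sym^{n-1}\overline\Q{}^2$, and let $C_w,C_z$ be the conjugacy classes of $\rho(w),\rho(z)$ in $\GL_n(\overline\Q)$. The eigenvalues of $\rho(w)$ alternate between two values, and those of $\rho(z)$ cycle through three. Hence
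\[\dim C_w\geq\tfrac12(n^2-1),\qquad\dim C_z\geq\tfrac23(n^2-1).\]
Every $(W,Z)\in C_w\times C_z$ defines a representation of $\Gamma$, since $W^2=\pm1$. The image $ZW^{-1}$ of $u$ has determinant $1$, so its unipotence is expressed by $n-1$ equations. A component through $\rho$ of the variety they define has dimension at least
\[\tfrac76(n^2-1)-(n-1),\]
which exceeds $n^2-1$ as $n\geq6$. Irreducibility and $(u-1)^{n-1}\neq0$ are open conditions which hold at $\rho$, and isomorphism classes have dimension at most $n^2-1$. So there are infinitely many simple $n$-dimensional $\overline\Q[\Gamma]$-modules $E$ of length $n$.

Each $E$ is defined over a number field, so it contains a finite-dimensional simple $\Q[\Gamma]$-module $V$. Then $E$ is a quotient of $\overline\Q\otimes V$. Thus $V$ has length $n$, and each $V$ accounts for only finitely many $E$.
\end{proof}

\section{Flesh over Any Field}\label{S:flesh}

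\subsection{Two Criteria}

The first criterion turns a relation in $G$ into a relation in $U$. It serves both here and in \S\ref{S:animal}.

\begin{notation*}
Let $F$ be a field and $V$ an $F[G]$-module. The commutative ring $\mathcal R=F[\K_+\times\K_+]$, with basis written $[a,b]$, acts on $\End V$ by $[a,b]\cdot f=u_afu_b$. For $s\in\K^\times$, let $\Theta\mapsto\Theta^s$ be the automorphism of $\mathcal R$ with $[a,b]^s=[sa,b/s]$. Let $\Theta\mapsto\overline\Theta$ be the morphism $\mathcal R\to F[U]$ sending $[a,b]$ to $u_{a+b}$. Thus $\Theta\cdot1=\overline\Theta$.
\end{notation*}

\begin{criterion}\label{c:elim}
Suppose that $1=\sum_{j=1}^k\Theta_j\cdot w_{\lambda_j}$ in $\End V$, with $\Theta_j\in\mathcal R$. Let $s_1,\dots,s_k\in\K^\times$ be squares with $s_i^2\neq1$. Then $\det\bigl(\overline{\Theta_j^{s_i}}\bigr)_{i,j}$ annihilates $I^kV$.
\end{criterion}
\begin{proof}
If $s=r^2$, multiplying the relation on both sides by $t_r$ gives
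\[t_s=\sum_j\Theta_j^s\cdot w_{\lambda_j}.\]
Put $s_0=1$. Let $D_i\in\mathcal R$ be the minor of the $(k+1)\times k$ matrix $(\Theta_j^{s_i})$ obtained by omitting row $i$. Then $\sum_i(-1)^iD_i\Theta_j^{s_i}=0$ for each $j$, whence
\[\sum_{i=0}^k(-1)^iD_i\cdot t_{s_i}=0.\]
For any $\mu$, the element $[s^2\mu,-\mu]$ fixes $t_s$. So applying $\prod_{i=1}^k([s_i^2\mu_i,-\mu_i]-1)$ kills the terms with $i\geq1$, and leaves
\[\overline{D_0}\,\prod_{i=1}^k\bigl(u_{(s_i^2-1)\mu_i}-1\bigr)=0\]
in $\End V$. The $\mu_i$ are arbitrary, so we are done.
\end{proof}

\begin{criterion}\label{c:three}
Let $\K$ have characteristic $3$ and more than $9$ elements. Let $V$ be a $U$-module with $(u_{r^2}-1)^2=0$ for all $r\in\K$. Then $I^2V=0$.
\end{criterion}
\begin{proof}
Write $e_\lambda=u_\lambda-1$. If $\alpha$ is a square, then $u_\alpha^3=1$ gives $3e_\alpha=0$. If $\alpha,\beta,\alpha+\beta$ are squares, then $0=e_{\alpha+\beta}^2=2e_\alpha e_\beta$, so $e_\alpha e_\beta=0$.

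Fix $r\neq0$ and let $A=\{\mu:e_{r^2}e_{r^2\mu}=0\}$, an additive subgroup of $\K$ containing $1$. For $z\neq0$ we have $(z-z^{-1})^2+1=(z+z^{-1})^2$. So $A$ contains $(z-z^{-1})^2$, hence also $f(z)=z^2+z^{-2}$.

Choose $\zeta\neq0$ with $\zeta^8\neq1$, and put $a=\zeta-\zeta^{-1}$, $c=\zeta+\zeta^{-1}$. Then $a^2+1=c^2$, $ac\neq0$ and $a^2\neq1$. For every $z\neq0$, the group $A$ contains
\[f(z/a)+f(z)-f(z/c)=(a^{-2}+1-c^{-2})z^2=\Bigl(\frac{a^2-1}{ac}\Bigr)^2z^2.\]
So $A$ contains all squares, and $A=\K$. Hence every $u_{r^2}$ centralises $V/C_V(U)$, and these elements generate $U$.
\end{proof}

\subsection{Extending the Scalars}

\begin{proof}[Proof of the positive part of Theorem \ref{t:iso}]
We may suppose $\K\neq\K_1$. Put $m=n-1$ and write $V=S\otimes_{\K_1}M$, where $S=\Sym^m\Nat G_1$ and $G_1$ acts trivially on $M$. Let $V_j=X^{m-j}Y^j\otimes M$, so that $wV_j=V_{m-j}$.

Since $m!$ is invertible, $u=\exp x$, where $x=X\partial_Y$ is a regular nilpotent operator on $S$ and $\exp$ is truncated after degree $m$. The operators commuting with $u$ are those of the form $\sum_jx^j\otimes a_j$ with $a_j\in\End M$. Also $V_0=C_V(u)=(u-1)^mV$.

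\begin{step}\label{st:top}
$U$ centralises $V_0$.
\end{step}
\begin{proofclaim}
\emph{Characteristic not $2$ or $3$.} The group $U$ normalises $V_0$, on which $t_2$ is the scalar $2^m$. So $u_{3\lambda}=t_2u_\lambda t_2^{-1}u_\lambda^{-1}$ centralises $V_0$ for all $\lambda$.

\emph{Characteristic $2$.} Here $n=2$, and $1=uw+wu$ on $S$, hence on $V$. Choose a square $s\neq0,1$. By Criterion \ref{c:elim} with $k=1$, the element $u_s+u_{1/s}$ kills $IV$. So does $u_\nu-1$, where $\nu=s-s^{-1}$ is a non-zero square. Conjugating by $T$ gives $I(u-1)V=0$.

\emph{Characteristic $3$, $n=2$.} By assumption $|\K|>9$. Conjugating $(u-1)^2=0$ by $T$, we see that Criterion \ref{c:three} applies. So $I(u-1)V=0$.

\emph{Characteristic $3$, $n=3$.} One checks on $X^2,XY,Y^2$ that
\[1=-(w+uwu^{-1}+u^{-1}wu).\]
Choose a non-zero square $s$ with $s^2\neq1$, and put $\nu=s-s^{-1}$. By Criterion \ref{c:elim} with $k=1$, the element $1+u_\nu+u_{-\nu}=(u_\nu-1)^2$ kills $IV$. Conjugating by $T$, so does $(u_{\nu r^2}-1)^2$ for every $r$. If $\K=\F_9$, then $s^2=-1$ and $\nu=-s$ is a square, so $I(u-1)^2V=0$. Otherwise apply Criterion \ref{c:three} to the action $\lambda\mapsto u_{\nu\lambda}$ on $IV$. This gives $I^3V=0$, and again $I(u-1)^2V=0$.
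\end{proofclaim}

\begin{step}\label{st:phi}
$T$ normalises each $V_j$. There is an additive map $\varphi:\K\to\End M$ with $\varphi(1)=1$ and $u_\lambda=\exp(x\otimes\varphi(\lambda))$. If $n\geq3$, the values of $\varphi$ commute.
\end{step}
\begin{proofclaim}
By Claim \ref{st:top}, $u_\lambda=1+\sum_{j\geq1}x^j\otimes a_j(\lambda)$. Put $\varphi=a_1$, which is additive and has $\varphi(1)=1$. The subgroups $V_0+\dots+V_j=\ker(u-1)^{j+1}$ are therefore the annihilators of the ideals $I^{j+1}$, so $T$ normalises them. As $w$ normalises $T$, the same holds for $V_j+\dots+V_m$, and so for $V_j$. If $n=2$ there is nothing more to prove.

Let $n\geq3$, so that the characteristic is not $2$. The operator $t_rxt_r^{-1}$ is a polynomial in $u_{r^2}$, so it commutes with $u$; it also maps each $V_j$ to $V_{j-1}$. Hence it is of the form $x\otimes a$. Its exponential is $u_{r^2}$, so $a=\varphi(r^2)$. These operators commute with one another, and $x^2\neq0$, so the $\varphi(r^2)$ commute. The claim follows since every element of $\K$ is a difference of two squares.
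\end{proofclaim}

\begin{step}
$\varphi$ is a ring morphism.
\end{step}
\begin{proofclaim}
Let $A$ be the $\K_1$-algebra generated by the values of $\varphi$. If $n=2$, then $2\times2$ matrices over $A$ act on $V=M^2$. If $n\geq3$, then $A$ is commutative and $\SL_2(A)$ acts on $V=\Sym^mA^2\otimes_AM$. In both cases $u_\lambda,w,u^-_\lambda$ act as the matrices $u_{\varphi(\lambda)},w,u^-_{\varphi(\lambda)}$.

Let $\lambda\neq0$, $a=\varphi(\lambda)$ and $b=\varphi(\lambda^{-1})$. By the Steinberg relation, $w_\lambda$ acts as
\[\begin{pmatrix}1-ab&2a-aba\\-b&1-ba\end{pmatrix}.\]
On the other hand $w_\lambda=t_\lambda w$ maps $V_j$ onto $V_{m-j}$. If $n=2$ this gives $ab=ba=1$. If $n\geq3$, expand the image $((1-ab)X-bY)^m$ of $X^m$. We find that $b^m$ is bijective on $M$ and that $m(1-ab)b^{m-1}=0$, so again $ab=1$.

Thus $t_\lambda$ acts as $\operatorname{diag}(a,a^{-1})$. If $n=2$, multiplicativity of $\varphi$ follows from $t_\lambda t_\mu=t_{\lambda\mu}$. If $n\geq3$, then $t_\lambda ut_\lambda^{-1}=u_{\lambda^2}$ gives $\varphi(\lambda^2)=\varphi(\lambda)^2$, and we polarise.
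\end{proofclaim}

So $M$ is a $\K$-vector space through $\varphi$. On $V=\Sym^m\K^2\otimes_\K M$ the generators $u_\lambda$ and $w$ of $G$ act in the standard way.
\end{proof}

\begin{remark*}
Some bound on $n$ is necessary. Let $\K\neq\F_p$ have characteristic $p$, and let $\mathrm{Fr}$ be its Frobenius map. The module
\[E=\Sym^{2p-1}\Nat G\simeq\Sym^{p-1}\Nat G\otimes{}^{\mathrm{Fr}}\!\Nat G\]
is $\K[G]$-simple (see \S\ref{s:simple}), and $(u-1)^{p-1}E\neq0$. Over $G_1$ it agrees with $V=\Sym^{p-1}\Nat G\otimes\Nat G$. But $V$ contains $\Sym^{p-2}\Nat G$, which $(u-1)^{p-1}$ kills, so $V$ is not a sum of copies of $E$. We make no claim about the other values $n>p$.
\end{remark*}

\subsection{Nine Elements}

The exception comes from the classical spin representation of the double cover $2\cdot A_6\simeq\SL_2(\F_9)$.

\begin{proof}[End of the proof of Theorem \ref{t:iso}]
Let $C$ be the Clifford algebra over $\Z[\frac12]$ on anticommuting elements $\varepsilon_1,\dots,\varepsilon_6$ of square $1$. The products $\frac12(\varepsilon_i-\varepsilon_j)(\varepsilon_k-\varepsilon_l)$, for $i\neq j$ and $k\neq l$, generate $2\cdot A_6$, with centre $\pm1$. Let this group act on $V=C/3C$ by left multiplication. Put
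\[\sigma=\varepsilon_1\varepsilon_2+\varepsilon_2\varepsilon_3+\varepsilon_3\varepsilon_1,\qquad
\sigma'=\varepsilon_4\varepsilon_5+\varepsilon_5\varepsilon_6+\varepsilon_6\varepsilon_4.\]
Both have square $-3$, and $g=\frac12(\sigma-1)$ and $g'=\frac12(\sigma'-1)$ are commuting elements of order $3$ of the group. All elements of order $3$ of $\SL_2(\F_9)$ are conjugate under $\GL_2(\F_9)$, so we may choose the isomorphism in such a way that $g=u$. Then $g'\in U$. On $V$ we have $(u-1)^2=0$, while $(u-1)(g'-1)=\frac14\sigma\sigma'\neq0$. So $V$ is not a sum of natural $G$-modules.

Now $G_1=Q_8\rtimes\langle u\rangle$, and the central involution acts as $-1$. The corresponding quotient of $\F_3[Q_8]$ is $\End(\Nat G_1)$. So $V=\Nat G_1\otimes M$ as a $Q_8$-module, and $u$ acts as $(1+x)\otimes c$ for some $c\in\GL(M)$. The coefficient of $x$ in $(u-1)^2$ is $2c(c-1)$, so $c=1$. Hence $V$ is a sum of natural $G_1$-modules.
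\end{proof}

\begin{remark*}
Deloro showed in \cite{TVI} that outside characteristics $2$ and $3$, a $G$-module with $(u-1)^2=0$ has length at most $2$, and he left characteristic $3$ open. By Criterion \ref{c:three} and this example, the statement holds in characteristic $3$ exactly when $\K\neq\F_9$.
\end{remark*}

\section{The Whole Animal}\label{S:animal}

In this section $\K$ is infinite, unless stated otherwise.

\subsection{One Relation Is Enough}

We need a differencing argument, classical in the theory of functional equations.

\begin{criterion}\label{c:diff}
Let $A\leq\K_+$ be an infinite subgroup, $\alpha_0,\dots,\alpha_l\in\K$, and $\beta_0,\dots,\beta_l\in\pm U$. Suppose that $f(s)=\sum_j\beta_ju_{\alpha_js}$ annihilates a $U$-module for all but finitely many $s\in A$. Then so does $\prod_{j=1}^l(u_{(\alpha_0-\alpha_j)h_j}-1)$ for all $h_1,\dots,h_l\in A$. In particular, if $A=\K$ and the $\alpha_j$ are distinct, then $I^l$ annihilates the module.
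\end{criterion}
\begin{proof}
Replacing $f(s)$ by $u_{-\alpha_jh_j}f(s+h_j)-f(s)$ preserves the vanishing at almost all $s$, and multiplies the term of index $i$ by $u_{(\alpha_i-\alpha_j)h_j}-1$. Do this for $j=1,\dots,l$. Only the term of index $0$ survives, and it is the required product times a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:relation}]
If $I^nV=0$, choose $\lambda_1,\dots,\lambda_n$ with distinct subset sums and expand $\prod(u_{\lambda_j}-1)$. This is a relation of the required kind.

Conversely, let $V\neq0$ satisfy such a relation. After translating and scaling, it reads
\begin{equation}\label{e:rel}
1=\sum_{j=1}^kc_jg_j,
\end{equation}
where $c_j\in F^\times$ and the $g_j$ are non-central and pairwise distinct modulo the centre. Every $G$-conjugate of \eqref{e:rel} holds as well. Let $V'=I^kV$, which is normalised by $TU$. It suffices to show that a power of $I$ kills $V'$.

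For almost all $\xi\in\mathbb P^1(\K)$ the points $\xi,g_1\xi,\dots,g_k\xi$ are distinct. Conjugate so that such a $\xi$ becomes $\infty$. Then $g_j=u_{a_j}w_{\lambda_j}u_{b_j}$, and the $a_j=g_j\infty$ are distinct. Apply Criterion \ref{c:elim} with $\Theta_j=c_j[a_j,b_j]$, then conjugate by $t_r$. For all $r\neq0$ we get, on $V'$,
\begin{equation}\label{e:U}
\sum_{\sigma\in S_k}\sgn(\sigma)\,u_{\gamma_\sigma r^2}=0,\qquad\text{where }
\gamma_\sigma=\sum_{j=1}^k\Bigl(a_js_{\sigma(j)}+\frac{b_j}{s_{\sigma(j)}}\Bigr).
\end{equation}
The $\gamma_\sigma$ are distinct Laurent polynomials in $s_1,\dots,s_k$. As there are infinitely many squares, we may choose the $s_i$ so that their values are distinct. Put $q=k!$.

\begin{step}
The theorem holds in characteristic $\neq2$.
\end{step}
\begin{proofclaim}
Number the $\gamma_\sigma$ as $\gamma_1,\dots,\gamma_q$. Choose $h_1,\dots,h_q\in\K$ such that the elements $\alpha_\tau=2\sum_j\gamma_jh_{\tau(j)}$, for $\tau\in S_q$, are distinct. Let $r\notin\{-h_1,\dots,-h_q\}$. Writing \eqref{e:U} at $r+h_1,\dots,r+h_q$ gives a square linear system in the units $\pm u_{\gamma_jr^2}$, with matrix $(u_{\gamma_j(2rh_i+h_i^2)})_{i,j}$. By Cramer's rule its determinant vanishes on $V'$. This determinant is $\sum_\tau\beta_\tau u_{\alpha_\tau r}$, with $\beta_\tau\in\pm U$ independent of $r$. Apply Criterion \ref{c:diff}.
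\end{proofclaim}

From now on the characteristic is $2$, so the squares form an infinite subfield $\K_0$. If $\K_0=\K$, then Criterion \ref{c:diff} applies to \eqref{e:U} at once. For imperfect fields we must vary $\xi$, and we first prepare \eqref{e:rel}.

\begin{step}
We may suppose that each $g_j$ has non-zero trace and does not fix $\infty$.
\end{step}
\begin{proofclaim}
Conjugate so that no $g_j$ fixes $0$ or $\infty$; the off-diagonal entries are then non-zero. The trace of $g_jt_rg_lt_r^{-1}$ is a Laurent polynomial in $r$ whose coefficient of $r^2$ is non-zero. Choose $r$ so that none of these traces vanishes. Multiply \eqref{e:rel} by its conjugate under $t_r$, collect equal terms, and conjugate once more so that none of them fixes $\infty$.
\end{proofclaim}

Let $k,q,V'$ refer to the new relation, and let $W_0$ be the field generated over $\K_0$ by the entries of the $g_j$. It has finite degree over $\K_0$. For $H\leq\K_+$, let $I_H$ be the ideal generated by the $u_\mu-1$, $\mu\in H$, in the image of $F[U]$ in $\End V'$.

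\begin{step}\label{st:avoid}
Let $W\supseteq W_0$ be a subfield of $\K$ of finite degree over $\K_0$, and $H<W$ a proper $\K_0$-subspace. Then there are $d_1,\dots,d_{q-1}\in W\setminus H$ with $\prod_iI_{d_i\K_0}=0$.
\end{step}
\begin{proofclaim}
For $\xi\in W$, conjugate \eqref{e:rel} by the element $z\mapsto1/(z+\xi)$ of $\SL_2(W)$. If $g_j=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the resulting $a_j$ is
\[f_j(\xi)=\frac1{g_j\xi+\xi}=\frac{c\xi+d}{c\xi^2+(a+d)\xi+b}.\]
As $c\neq0$ and $a+d\neq0$, the rational function $f_j$ vanishes at infinity and has only simple poles. The $f_j$ are distinct, so a difference $f=f_j-f_l$ with $j\neq l$ has a simple pole. In particular $f'\neq0$.

Let $\ell:W\to\K_0$ be a non-zero linear form vanishing on $H$. View $W$ as an affine space over $\K_0$. Then $f$ is a rational self-map of $W$ whose differential at $\xi$ is multiplication by $f'(\xi)$, so $\ell\circ f$ is a non-zero rational function. Since $\K_0$ is infinite, there is $\xi\in W$ for which the $\ell(a_j)$ are defined and distinct.

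Now $a_j,b_j\in W$, and we may choose the $s_i\in\K_0$ in \eqref{e:U} so that the $\ell(\gamma_\sigma)$ are distinct. Apply Criterion \ref{c:diff} with $A=\K_0$. The $d_i$ are the differences $\gamma_{\mathrm{id}}-\gamma_\sigma$.
\end{proofclaim}

Claim \ref{st:avoid} gives $\prod_iI_{H+d_i\K_0}\subseteq I_H$. By induction on the codimension $e$ of $H$ in $W$, we get $I_W^{q^e}\subseteq I_H$. Taking $H=0$ shows that $I_W^{q^{[W:\K_0]}}=0$.

For any $\eta\in\K$, the field $W=W_0(\eta)$ has degree at most $2[W_0:\K_0]$ over $\K_0$. So there is $N$, independent of $\eta$, with $I_{\eta\K_0}^N=0$. Fix $h_1,\dots,h_N\in\K_0$ linearly independent over $\F_2$. Then $\prod_j(u_{h_j\eta}-1)$ kills $V'$ for all $\eta\in\K$. Expand this product and apply Criterion \ref{c:diff} with $A=\K$: it gives $I^{2^N-1}V'=0$.
\end{proof}

\begin{remark*}
If $F$ and $\K$ have different characteristics, it follows that the augmentation ideal is the only non-zero proper ideal of $F[\PSL_2(\K)]$. Indeed $u$ is unipotent in any quotient by a non-zero ideal. If $\K$ has characteristic $p$, then $u^p=1$ forces $u=1$ there. If $\K$ has characteristic $0$ and $F$ has characteristic $p$, then $u^{p^e}=1$ there for some $e$. In both cases the simple group $\PSL_2(\K)$ has trivial image.
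\end{remark*}

\subsection{Simple Modules}\label{s:simple}

We first recall Steinberg's argument for tensor products \cite{Steinberg}, which is valid for any field $\K$.

\begin{observation*}
Let $E=\bigotimes_j{}^{\psi_j}\!\Sym^{m_j}\Omega^2$, with distinct embeddings $\psi_j$, and with $m_j<p$ in characteristic $p$. Then $E$ is a simple $\Omega[G]$-module of length $1+\sum m_j$.
\end{observation*}
\begin{proof}
Let $x_j,y_j$ be the operators $X\partial_Y,Y\partial_X$ on the $j$th factor. The $x_j$ generate a local algebra $\Omega[x_1,\dots,x_r]/(x_j^{m_j+1})$ with maximal ideal $\mathfrak m$, and $u_\lambda-1\equiv\sum_j\psi_j(\lambda)x_j$ modulo $\mathfrak m^2$. By Dedekind's lemma these elements span $\mathfrak m/\mathfrak m^2$. So $U$ generates this algebra and $I$ generates $\mathfrak m$, which gives the length. Likewise the image of $\Omega[U^-]$ contains the $y_j$. Since $x_j,y_j$ generate all endomorphisms of the $j$th factor, $E$ is simple.
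\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
For a map $P$ from $\K$ to an abelian group, put $\Delta_hP=P(\cdot+h)-P$. Call $P$ \emph{polynomial} if for some $N$ it is killed by all products $\Delta_{h_1}\cdots\Delta_{h_N}$. Call a map $f$ on $G$ polynomial if $\lambda\mapsto f(gu^-_\lambda)$ is polynomial for each $g$. As $V$ has finite length, $g\mapsto gv$ is polynomial for each $v\in V$.

\begin{step}\label{st:dense}
A polynomial map on $\K$ which vanishes outside a finite set is zero. A polynomial map on $G$ which vanishes on $U^-TU=\{g:g_{11}\neq0\}$ is zero.
\end{step}
\begin{proofclaim}
Given $\lambda$, choose $h_1,\dots,h_N$ so that $\lambda$ plus any non-empty subsum avoids the finite set. Then $0=\Delta_{h_1}\cdots\Delta_{h_N}P(\lambda)=\pm P(\lambda)$. For the second assertion, note that $gu^-_\lambda\in U^-TU$ for all but at most one $\lambda$.
\end{proofclaim}

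By finiteness of the length, $C_V(U)$ and $\overline V=V/[U^-,V]$ are non-zero $T$-modules. Let $\pi:V\to\overline V$ be the projection.

\begin{step}
$\pi(C_V(U))=\overline V$, and $\overline V$ is a simple $\Z[T]$-module.
\end{step}
\begin{proofclaim}
Let $0\neq v\in C_V(U)$, and let $V''$ be the additive span of $U^-Tv$. By Claim \ref{st:dense}, the map $g\mapsto gv+V''$ is zero. So $V''=V$ by simplicity, and $\overline V=\Z[T]\pi(v)$. This holds for every such $v$, which gives both assertions.
\end{proofclaim}

As $T$ is abelian, we may identify $\overline V$ with a field $L$ on which $t_\lambda$ acts by a character $\chi:\K^\times\to L^\times$ whose values span $L$ additively. Take $v_0\in C_V(U)$ with $\pi(v_0)=1$, and put $\kappa(g)=\pi(gv_0)$. Then $\kappa(g)=\chi(g_{11})$ whenever $g_{11}\neq0$.

By simplicity, the map $v\mapsto(g\mapsto\pi(gv))$ identifies $V$ with the additive span of the right translates of $\kappa$, inside the space $L^G$ of all maps $G\to L$. By Claim \ref{st:dense}, $\kappa(gt_s)=\chi(s)\kappa(g)$ for all $g$. So this span is an $L$-subspace, and $V$ is an $L[G]$-module.

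\begin{step}
In some extension $\Omega$ of $L$, the character $\chi$ is a product of embeddings of $\K$.
\end{step}
\begin{proofclaim}
The map $P(\lambda)=\kappa(wu^-_\lambda)$ is polynomial and equals $\chi(\lambda)$ for $\lambda\neq0$. By Claim \ref{st:dense}, $P(s\lambda)=\chi(s)P(\lambda)$ for all $\lambda$ and all $s\neq0$. If $P$ is constant, then $\chi=1$ is the empty product. Otherwise let $d\geq1$ be maximal such that
\[\beta(\lambda_1,\dots,\lambda_d)=\Delta_{\lambda_1}\cdots\Delta_{\lambda_d}P(0)\]
is not identically zero. Then $\beta$ is multi-additive, and $\beta(s\lambda_1,\dots,s\lambda_d)=\chi(s)\beta(\lambda_1,\dots,\lambda_d)$.

So $\beta$ defines a non-zero $L$-linear form on the commutative ring $L\otimes_\Z\K^{\otimes d}$, which vanishes on the ideal generated by the elements $1\otimes s^{\otimes d}-\chi(s)\otimes1$. This ideal is therefore proper. Let $\Omega$ be the residue field of a maximal ideal containing it. The tensor factors give embeddings of $L$ and of $d$ copies of $\K$ into $\Omega$, and the product of the latter is $\chi$.
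\end{proofclaim}

In characteristic $p$, replace $p$ equal factors $\psi$ by the single embedding $\psi^p$ for as long as possible. We obtain $\chi=\prod\psi_j^{m_j}$ with $\psi_j,m_j$ as in the Observation; let $E$ be the corresponding module.

The function $g\mapsto\prod\psi_j(g_{11})^{m_j}$ is a matrix coefficient of $E$, so it is polynomial. By Claim \ref{st:dense} it equals $\kappa$. Hence the $\Omega$-span of the translates of $\kappa$ is a non-zero quotient of the simple module $E$. This span is $\Omega\otimes_LV$, because $\Omega\otimes_LL^G\to\Omega^G$ is injective. So $\Omega\otimes_LV\simeq E$, and comparing lengths gives $\sum m_j=n-1$.
\end{proof}

A simple $\Z[G]$-module is a vector space over a prime field. So by Theorem \ref{t:relation}, either the group satisfies no linear relation on it apart from those due to the centre, or it is described by Theorem \ref{t:simple}.

We end by picking out the symmetric powers. The case $n=3$, over quadratically closed fields of characteristic $\neq2,3$, is the last corollary of \cite{Deloro}.

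\begin{corollary*}
Let $\K$ be an infinite field and $V$ a simple $\Z[G]$-module of length $n\geq2$ with $C_V(u)=C_V(U)$. Then $V\simeq\Sym^{n-1}\Nat G$ for a suitable $\K$-vector space structure on $V$.
\end{corollary*}
\begin{proof}
Let $E=\Omega\otimes_LV$ be as in Theorem \ref{t:simple}. Then $U$ centralises $C_E(u)=\Omega\otimes_LC_V(u)$. If $r\geq2$, the vector
\[\bigl(X^{m_1-1}Y\otimes X^{m_2}-X^{m_1}\otimes X^{m_2-1}Y\bigr)\otimes X^{m_3}\otimes\dots\otimes X^{m_r}\]
is fixed by $u_\lambda$ exactly when $\psi_1(\lambda)=\psi_2(\lambda)$. It is then fixed by $u$ but not by $U$, a contradiction. So $r=1$ and $m_1=n-1$, whence $n\leq p$ in characteristic $p$. Over $G_1$, the module $E$, and therefore its submodule $V$, is a direct sum of copies of the simple module $\Sym^{n-1}\Nat G_1$. Theorem \ref{t:iso} and simplicity finish the proof.
\end{proof}

\end{document}
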